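\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\interp}[1]{\left\llbracket #1\right\rrbracket}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ketbra}[2]{\ket{#1}\!\bra{#2}}
\newcommand{\rewrite}[1]{\xrightarrow[\substack{#1}]{}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SOP}{\mathbf{SOP}}
\newcommand{\frag}[1]{\SOP[\tfrac1{#1}]}
\newcommand{\simTH}{\sim_{\mathrm{TH}}}
\newcommand{\simTHp}{\sim_{\mathrm{TH}'}}

\begin{document}

\title[A Short Proof of Completeness of Sum-Over-Paths]{A Short Proof of Completeness of Sum-Over-Paths in Dyadic Fragments of Quantum Computing}
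\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums-Over-Paths are symbolic expressions for the linear maps of quantum computing. Vilmart proved that a small set of rules relates any two expressions of the same map in the Toffoli-Hadamard fragment, and that one more rule suffices for all the dyadic fragments. His proof rests on the completeness of the ZH-calculus.

We prove both results directly, with no graphical language and no normal form. The rules allow a term to be treated as a multiset of paths. Once two terms $t_1$ and $t_2$ have the same scalar and the same size, $t_1$ can be rewritten into $\frac12(t_1+t_1+t_2-t_2)$. If they denote the same map, exchanging their roles leaves this multiset unchanged.

Apart from one step that handles a factor $\sqrt2$, the argument uses only Amy's original rules (Elim) and (HH). We also derive from these two the rule (HHgen), which had been introduced to obtain completeness.
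\end{abstract}

\maketitle

\section{Introduction}

A Sum-Over-Paths (SOP) describes a quantum process as a sum indexed by boolean variables, whose phases, inputs and outputs are polynomials in those variables. Amy \cite{Amy19} introduced the formalism for circuit verification, together with rules that remove variables without changing the linear map. Such rules now serve in equivalence checking \cite{HCC26}, in the analysis of hybrid programs \cite{CINBB26} and in classical simulation \cite{AS25}.

A set of rules is \emph{complete} for a fragment if any two terms of the fragment that denote the same map are connected by a chain of rewrites, each taken in either direction. For the Clifford fragment, completeness comes from reduction to a normal form \cite{Amy19,Vil21}. Vilmart \cite{Vil23,Vil24} established it for a system called TH on the Toffoli-Hadamard fragment, where all phases are signs. With one more rule, he extended it to the dyadic fragments, where the phases are roots of unity of order a power of $2$.

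His proof translates terms into diagrams of the ZH-calculus and back, and checks each ZH axiom in SOP. It then invokes the completeness of the phase-free ZH-calculus, which is a substantial theorem. One proof of that theorem goes through a further graphical calculus \cite{vdWW19}, and another develops integer arithmetic inside diagrams in order to reach a normal form \cite{BKM23}. The dyadic fragments are then encoded, one level at a time, in Toffoli-Hadamard. Amy \cite{Amy23} later gave normal-form proofs of completeness for \emph{unbalanced} sums. These concern a larger language, with rules that add amplitudes, and do not give derivations in TH.

\medskip\noindent
\textbf{Contributions.}
We give a self-contained proof of Vilmart's completeness theorems, for the same terms and the same rules. It has three steps.
\begin{enumerate}
\item The rule (HH) can permute the paths of a term arbitrarily, so only the multiset $M$ of these paths matters.
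\item Read backwards, (HH) replaces $M$ by $M+M+N+N^-$ and halves the scalar. Here $N$ is \emph{any} multiset of the same size as $M$, and $N^-$ is $N$ with all signs flipped.
\item If $M$ and $N$ have the same sum, then $M+N^-=M^-+N$. The multiset in (2) is then symmetric in $M$ and $N$, so it can be reached from both.
\end{enumerate}
All dyadic levels are treated at once, and the only algebraic input is the irreducibility of $X^{2^{d-1}}+1$ over $\mathbb Q$. The proof also shows that the rule (HHgen) of TH can be replaced by its special case (HH), although \cite[Section~5]{Vil24} suggests that the general rule is needed.

Several ingredients are known. Step (1) combines the derivation of a change of variable from (HH), due to Amy, Bennett-Gibbs and Ross \cite[Section~2]{ABR22}, with a classical way of generating the permutations of the boolean cube \cite{Tof80}. Amy \cite[Section~3]{Amy23} points out that different sets of paths with the same counts give the same operator, as an obstacle to normal forms. A related view, by spans of finite sets, underlies Comfort's calculus for matrices over $\mathbb N$ \cite{Com20}. The degrees of cyclotomic fields are already used in \cite[Section~6]{Vil24}. What we add is the use of steps (2) and (3) to connect two terms directly.

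\medskip\noindent
\textbf{Structure of the paper.}
Section~\ref{sec:SOP} recalls the terms and the rules, and Section~\ref{sec:multisets} expresses them through multisets. Completeness is proved in Section~\ref{sec:TH} for Toffoli-Hadamard and in Section~\ref{sec:dyadic} for the dyadic fragments. Section~\ref{sec:reducing}, on which these proofs do not depend, determines which rules are needed.

\section{Sums-Over-Paths}
\label{sec:SOP}

\subsection{The Morphisms}

We use the setting of \cite{Vil24}. Compositions of morphisms are omitted, since every rule will be applied to a whole term.

\begin{defi}[$\SOP$]
A morphism, or \emph{term}, $t:n\to m$ is an expression
\[t=s\sum_{\vec y}e^{2i\pi P}\ketbra{\vec O}{\vec I}\]
with a scalar $s\in\mathbb R$, a list $\vec y$ of $k\geq0$ variables, a real polynomial $P$ in $\vec y$, and lists $\vec O$ and $\vec I$ of $m$ and $n$ polynomials in $\vec y$ over $\mathbb F_2$. Its \emph{interpretation} $\interp t$ is the $2^m\times2^n$ matrix obtained by evaluating the sum over $\vec y\in\{0,1\}^k$.
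\end{defi}

As in \cite{Vil24}, variables may be renamed, all polynomials are reduced by $y^2=y$, and the coefficients of the reduced polynomial $P$ are read modulo $1$.

\begin{defi}[Dyadic fragments]
For $d\geq1$, the fragment $\frag{2^d}$ consists of the terms whose scalar is $1/\sqrt2^{\,p}$ with $p\in\mathbb Z$, and whose polynomial $P$ has its coefficients in $2^{-d}\mathbb Z$. The \emph{parity} of such a term is that of $p$. The Toffoli-Hadamard fragment is $\frag2$, and $\SOP[\mathbb D]$ is the union of all the $\frag{2^d}$.
\end{defi}

\subsection{A Rewrite System}

The system TH of \cite{Vil24} is shown in Figure~\ref{fig:TH}, and $\simTH$ is the equivalence relation it generates. There, $\Var$ collects the variables that occur in its arguments, and $\widehat Q$ is the real multilinear polynomial with the same values on $\{0,1\}^k$ as the boolean polynomial $Q$. The substitution $[y\leftarrow Q]$ puts $\widehat Q$ for $y$ in the phase, and $Q$ for $y$ elsewhere. In (HHgen), the substituted variable leaves the summation.

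\begin{figure}[ht]
\begin{gather*}
s\sum_{\vec y}e^{2i\pi P}\ketbra{\vec O}{\vec I}
\rewrite{y_0\notin\Var(P,\vec O,\vec I)}
2s\sum_{\vec y\setminus\{y_0\}}e^{2i\pi P}\ketbra{\vec O}{\vec I}\tag{Elim}\\[0.6em]
t=s\sum_{\vec y}e^{2i\pi\left(\frac{y_0}2(y_j\widehat Q+\widehat{Q'}+1)+R\right)}\ketbra{\vec O}{\vec I}
\rewrite{y_0\notin\Var(Q,Q',R,\vec O,\vec I)\\ y_j\notin\Var(Q,Q'),\ QQ'=Q'}
t[y_j\leftarrow1\oplus Q']\tag{HHgen}\\[0.6em]
t\rewrite{O_j=y_0\oplus O_j',\ O_j'\neq0\\ y_0\notin\Var(O_1,\ldots,O_{j-1},O_j')}
t[y_0\leftarrow y_0\oplus O_j']\tag{ket}\\[0.6em]
t\rewrite{I_j=y_0\oplus I_j',\ I_j'\neq0\\ y_0\notin\Var(\vec O,I_1,\ldots,I_{j-1},I_j')}
t[y_0\leftarrow y_0\oplus I_j']\tag{bra}\\[0.6em]
s\sum_{\vec y}e^{2i\pi\left(\frac{y_0}2+R\right)}\ketbra{\vec O}{\vec I}
\rewrite{R\neq0\text{ or }\vec O,\vec I\neq\vec0\\ y_0\notin\Var(R,\vec O,\vec I)}
\sum_{y_0}e^{2i\pi\frac{y_0}2}\ketbra{\vec0}{\vec0}\tag{Z}
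\end{gather*}
\caption{The rewrite system TH.}
\label{fig:TH}
\end{figure}

The system TH$'$, with equivalence relation $\simTHp$, has the additional rule
\[s\sum_{\vec y}e^{2i\pi\left(\frac18+\frac34y_0+R\right)}\ketbra{\vec O}{\vec I}
\rewrite{y_0\notin\Var(R,\vec O,\vec I)}
\sqrt2\,s\sum_{\vec y\setminus\{y_0\}}e^{2i\pi R}\ketbra{\vec O}{\vec I}.\tag{$\sqrt2$}\]
Applying (HHgen) with $Q=1$ and $Q'=1\oplus F$, and then (Elim) to $y_0$, gives Amy's rule
\[s\sum_{\vec y}e^{2i\pi\left(\frac{y_0}2(y_j+\widehat F)+R\right)}\ketbra{\vec O}{\vec I}
\rewrite{y_0\notin\Var(F,R,\vec O,\vec I)\\ y_j\notin\Var(F)}
2s\!\!\sum_{\vec y\setminus\{y_0,y_j\}}\!\!\bigl(e^{2i\pi R}\ketbra{\vec O}{\vec I}\bigr)[y_j\leftarrow F].\tag{HH}\]
We write $\approx$ for the equivalence relation generated by (Elim) and (HH) alone. Thus $t_1\approx t_2$ implies $t_1\simTH t_2$.

\begin{prop}[Soundness]
\label{prop:sound}
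Every rule of \textup{TH}$'$ preserves the interpretation.
\end{prop}

\begin{proof}
This is clear for (Elim). The rules (ket) and (bra) reindex the sum, both sides of (Z) vanish, and ($\sqrt2$) expresses $e^{i\pi/4}(1-i)=\sqrt2$.

On the left of (HHgen), summing over $y_0$ gives a factor $2$ when $y_jQ\oplus Q'=1$, and $0$ otherwise. Since $QQ'=Q'$, this condition is equivalent to $Q=1$ and $y_j=1\oplus Q'$. In particular it forces the value of $y_j$, so substituting that value does not change the sum.
\end{proof}

\section{Terms as Multisets of Paths}
\label{sec:multisets}

\subsection{Paths and Labels}

Fix $n$ and $m$. A \emph{label} is a triple $a=(\theta,\vec u,\vec v)\in\mathbb R/\mathbb Z\times\{0,1\}^m\times\{0,1\}^n$. Its interpretation and its \emph{opposite} are
\[\interp a:=e^{2i\pi\theta}\ketbra{\vec u}{\vec v}\qquad\text{and}\qquad a^-:=(\theta+\tfrac12,\vec u,\vec v),\]
so that $\interp{a^-}=-\interp a$. For a bit $b$, we let $(-1)^ba$ stand for $a$ if $b=0$ and for $a^-$ if $b=1$. A label has \emph{level} $d$ if $\theta\in2^{-d}\mathbb Z/\mathbb Z$. For $d\geq1$, the opposite of a label of level $d$ also has level $d$.

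A term in $k$ variables assigns to each \emph{path} $\vec y\in\{0,1\}^k$ the label $f(\vec y)=(P(\vec y),\vec O(\vec y),\vec I(\vec y))$. Conversely, every function $f$ from $\{0,1\}^k$ to labels comes from exactly one triple $(P,\vec O,\vec I)$. Indeed, by M\"obius inversion, a function $g$ from $\{0,1\}^k$ to an abelian group has a unique expansion
\[g(\vec y)=\sum_{S\subseteq\{1,\ldots,k\}}c_S\prod_{j\in S}y_j,\qquad\text{namely with}\quad c_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}g(1_T),\]
and we apply this to $\mathbb R/\mathbb Z$ and to $\mathbb F_2$. These formulas also show that $P$ has its coefficients in $2^{-d}\mathbb Z$ exactly when all the labels have level $d$.

We may therefore write terms as $s\sum_{\vec y}f(\vec y)$, and define $f$ by its values. Substitution is composition of functions, so the two rules that generate $\approx$ read
\begin{align*}
\frac s2\sum_{z,\vec y}f(\vec y)&\longrightarrow s\sum_{\vec y}f(\vec y),\tag{Elim}\\
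\frac s2\sum_{z,x,\vec y}(-1)^{z(x\oplus F(\vec y))}f(x,\vec y)&\longrightarrow s\sum_{\vec y}f(F(\vec y),\vec y),\tag{HH}
\end{align*}
for arbitrary functions $f$ and $F$ of the displayed arguments.

\subsection{Permuting and Adding Paths}

The computation in the next proof is that of \cite[Section~2]{ABR22}.

\begin{lem}
\label{lem:perm}
For every permutation $\sigma$ of $\{0,1\}^k$, we have $s\sum_{\vec y}f(\vec y)\approx s\sum_{\vec y}f(\sigma(\vec y))$.
\end{lem}

\begin{proof}
The cube is a connected graph, so the transpositions along its edges generate all permutations of its vertices. It is enough to treat one such transposition. If $x$ is the variable that changes along the edge and $\vec w$ lists the others, the transposition is $(x,\vec w)\mapsto(x\oplus F(\vec w),\vec w)$, where $F$ is the indicator function of a point. Consider the term
\[\frac s2\sum_{z,x,x',\vec w}(-1)^{z(x\oplus x'\oplus F(\vec w))}f(x,\vec w).\]
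Using (HH) to remove $z$ and $x'$ gives $s\sum_{x,\vec w}f(x,\vec w)$. Using it to remove $z$ and $x$ gives $s\sum_{x',\vec w}f(x'\oplus F(\vec w),\vec w)$.
\end{proof}

Up to $\approx$, a term is thus determined by its scalar $s$ and by the multiset $M$ of the labels of its $2^k$ paths. We write $(s,M)$ for any term with these data. Every multiset of labels whose size $|M|$ is a power of $2$ occurs in this way. We write $M+N$ for the union of multisets, in which multiplicities add, and $M^-$ for the multiset of the opposites of the elements of $M$. Finally $\interp M:=\sum_{a\in M}\interp a$, so that the term $(s,M)$ denotes $s\interp M$.

\begin{lem}
\label{lem:pad}
Let $M$ and $N$ be multisets of labels, both of size $2^k$. Then:
\begin{align}
(s,M)&\approx(\tfrac s2,\ M+M),\label{eq:double}\\
(s,M)&\approx(\tfrac s2,\ M+M+N+N^-).\label{eq:pad}
\end{align}
\end{lem}

\begin{proof}
The first relation is (Elim). For the second, choose $f$ such that $f(0,\cdot)$ enumerates $M$ and $f(1,\cdot)$ enumerates $N$. By (HH) with $F=0$,
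\[\frac s2\sum_{z,x,\vec y}(-1)^{zx}f(x,\vec y)\longrightarrow s\sum_{\vec y}f(0,\vec y).\]
On the left, the four values $00$, $10$, $01$, $11$ of $(z,x)$ contribute $M$, $M$, $N$ and $N^-$.
\end{proof}

\section{Completeness for Toffoli-Hadamard}
\label{sec:TH}

The next two statements are proved for every $d\geq1$, as this costs nothing more. For $d=1$, the first one says that a vanishing sum of signs has as many $+1$'s as $-1$'s.

\begin{lem}
\label{lem:null}
If $D$ is a finite multiset of labels of level $d$ and $\interp D=0$, then $D=D^-$.
\end{lem}

\begin{proof}
Let $h=2^{d-1}$ and $\zeta=e^{2i\pi/2^d}$, so that $\zeta^h=-1$. Fix $\vec u$ and $\vec v$, and let $c_j$ be the multiplicity of $(j/2^d,\vec u,\vec v)$ in $D$, for $0\leq j<2h$. The entry of $\interp D$ in position $(\vec u,\vec v)$ is
\[0=\sum_{j=0}^{h-1}(c_j-c_{j+h})\,\zeta^j.\]
The cyclotomic polynomial $X^h+1$ is irreducible over $\mathbb Q$, so $1,\zeta,\ldots,\zeta^{h-1}$ are linearly independent over $\mathbb Q$. Hence $c_j=c_{j+h}$ for all $j<h$: each label has the same multiplicity as its opposite.
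\end{proof}

\begin{prop}
\label{prop:core}
If $t_1,t_2\in\frag{2^d}$ have the same parity and $\interp{t_1}=\interp{t_2}$, then $t_1\approx t_2$.
\end{prop}

\begin{proof}
We first give the two terms the same scalar and the same number of variables. Both relations of Lemma~\ref{lem:pad} halve the scalar; \eqref{eq:double} adds one variable and \eqref{eq:pad} adds two. The ratio of the scalars is a power of $2$, so we can make them equal by applying \eqref{eq:double} repeatedly to the term with the larger one. Then, as long as the numbers of variables differ, apply \eqref{eq:pad} with $N=M$ to the term that has fewer, and \eqref{eq:double} to the other. The scalars stay equal, and the difference drops by one each time.

We now have $t_1\approx(s,M)$ and $t_2\approx(s,N)$, with $s\neq0$, $|M|=|N|$, and all labels of level $d$. By soundness, $\interp{M+N^-}=\interp M-\interp N=0$, so Lemma~\ref{lem:null} gives
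\[M+N^-=M^-+N.\]
Add $M+N$ to both sides and use \eqref{eq:pad} twice:
\[(s,M)\approx(\tfrac s2,\ M+M+N+N^-)=(\tfrac s2,\ N+N+M+M^-)\approx(s,N).\qedhere\]
\end{proof}

This derivation stays in $\frag{2^d}$, since it uses only the labels of $t_1$ and $t_2$ and their opposites, and changes scalars only by powers of $2$. The main theorem of \cite{Vil24} follows.

\begin{thm}[Completeness of $\frag2/{\simTH}$]
\label{thm:TH}
\[\forall t_1,t_2\in\frag2,\qquad\interp{t_1}=\interp{t_2}\iff t_1\simTH t_2.\]
\end{thm}

\begin{proof}
The implication from right to left is Proposition~\ref{prop:sound}. Suppose that $\interp{t_1}=\interp{t_2}$. If the parities agree, Proposition~\ref{prop:core} applies. Otherwise, one of the two matrices has its entries in $\mathbb Q$ and the other in $\sqrt2\,\mathbb Q$, so both are zero. Let $s_j$ be the scalar of $t_j$, for $j=1,2$. By Proposition~\ref{prop:core}, and then (Z) with $R=\frac12$,
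\[t_j\ \approx\ s_j\sum_{y_0}e^{2i\pi\left(\frac{y_0}2+\frac12\right)}\ketbra{\vec0}{\vec0}
\ \longrightarrow\ \sum_{y_0}e^{2i\pi\frac{y_0}2}\ketbra{\vec0}{\vec0}.\]
The last term does not depend on $j$, so $t_1\simTH t_2$.
\end{proof}

\section{Completeness for the Dyadic Fragment}
\label{sec:dyadic}

Proposition~\ref{prop:core} already shows that TH is complete for the terms of $\frag{2^d}$ whose scalar is a power of $2$, which is the first completeness theorem of \cite[Section~6]{Vil24}. For the others, it remains to adjust the parity.

\begin{thm}[Completeness of $\frag{2^d}/{\simTHp}$]
\label{thm:dyadic}
For every $d\geq1$,
\[\forall t_1,t_2\in\frag{2^d},\qquad\interp{t_1}=\interp{t_2}\iff t_1\simTHp t_2.\]
\end{thm}

\begin{proof}
One direction is again Proposition~\ref{prop:sound}. Suppose that $\interp{t_1}=\interp{t_2}$. If the parities differ, apply ($\sqrt2$) backwards to $t_1$, with a fresh variable $y_0$. This divides the scalar by $\sqrt2$ and adds $\frac18+\frac34y_0$ to the phase polynomial. In either case we are left with two terms of the same parity and the same interpretation, and Proposition~\ref{prop:core} applies at level $\max(3,d)$.
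\end{proof}

Any two terms of $\SOP[\mathbb D]$ lie in a common $\frag{2^d}$, which gives:

\begin{cor}[Completeness for the whole dyadic fragment]
\[\forall t_1,t_2\in\SOP[\mathbb D],\qquad\interp{t_1}=\interp{t_2}\iff t_1\simTHp t_2.\]
\end{cor}

\begin{rem}
Derivations can always be kept inside $\frag{2^d}$. The one above does so for $d\geq3$, and that of Theorem~\ref{thm:TH} does so for $d=1$. For $d=2$, the proof of Theorem~\ref{thm:TH} applies with $\mathbb Q(i)$ in place of $\mathbb Q$, because $\sqrt2\notin\mathbb Q(i)$.
\end{rem}

\section{Reducing the Set of Rules}
\label{sec:reducing}

Our completeness proofs used neither (ket), nor (bra), nor the general form of (HHgen). These rules are in fact derivable whatever the phases. For the changes of variables, this is known from \cite{ABR22}.

\begin{prop}
For arbitrary terms of $\SOP$, the two sides of \textup{(ket)}, \textup{(bra)} and \textup{(HHgen)} are related by $\approx$.
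\end{prop}

\begin{proof}
The first two rules are instances of Lemma~\ref{lem:perm}. The left side of (HHgen) has the form
\[s\sum_{z,x,\vec y}(-1)^{z(xQ\oplus Q'\oplus1)}f(x,\vec y),\]
where $Q$ and $Q'$ are functions of $\vec y$ and $QQ'=Q'$. Its paths with $x=1\oplus Q'$ form the multiset $M$ of the right side. On its paths with $x=Q'$ the sign is $(-1)^z$, so they form $K+K^-$, where $K$ is the multiset of the labels $f(Q'(\vec y),\vec y)$. The multiset $N:=K+K$ has the same size as $M$, so \eqref{eq:double} and \eqref{eq:pad} give
\[(s,\ M+K+K^-)\approx(\tfrac s2,\ M+M+N+N^-)\approx(s,M).\qedhere\]
\end{proof}

\begin{exa}
When checking the ZH axioms, \cite{Vil24} needs the general form of (HHgen) just once, for the axiom (CPH). The identity in question can be derived as follows:
\begin{align*}
\sum_{z,x,y}(-1)^{z(xy\oplus1)}\ket{x,y}
&\approx\frac12\sum_{w,z,x,y}(-1)^{z(xy\oplus1)}\ket{x,y}
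\approx\frac12\sum_{w,z,x,y}(-1)^{w(x\oplus1)\oplus zx(y\oplus1)}\ket{x,y}\\
&\approx\sum_{z,y}(-1)^{z(y\oplus1)}\ket{1,y}\approx2\ket{1,1}.
\end{align*}
The first step is (Elim), the second is Lemma~\ref{lem:perm} for the permutation that exchanges $w$ and $z$ when $x=0$, and the last two are (HH).
\end{exa}

\begin{cor}
The rules \textup{(Elim)}, \textup{(HH)} and \textup{(Z)} are complete for $\frag2$, and none of them follows from the other two.
\end{cor}

\begin{proof}
These are the only rules used in the proof of Theorem~\ref{thm:TH}. The rule (Z) can change the parity of a term, while the other two cannot. A derivation between terms with non-zero interpretation never uses (Z). On such terms, (HH) preserves the number $k$ of variables modulo $2$, which (Elim) changes, and (Elim) preserves $2^ks$, which (HH) changes.
\end{proof}

\section{Conclusion and Discussion}

Completeness in the dyadic fragments comes down to two uses of (HH): it permutes paths, and it inserts arbitrary pairs of opposite paths. By Lemma~\ref{lem:null}, these pairs account for all cancellation between dyadic phases. That lemma fails for other angles, for instance because the three cube roots of unity sum to zero.

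Our derivations use the rules in both directions and may pass through polynomials of exponential size. They give no simplification strategy, and (HHgen) remains useful when rules are only applied from left to right. It would be interesting to know whether the derivation in Section~\ref{sec:reducing} can be carried over to diagrams, so as to remove (CPH) from the axioms of the ZH-calculus.

\end{document}
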